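\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{Erd\H{o}s-P\'osa from cut bases:\\ a tight bound for edge-disjoint long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bruhn, Heinlein, and Joos (2019) proved that in a graph without $k$ edge-disjoint cycles of length at least $\ell$, all such cycles can be destroyed by deleting $O(k^2\log k+k\ell)$ edges. Cames van Batenburg, Joret, and Ulmer (2020) showed that $O(k\ell\log(k\ell))$ edges also suffice. We improve both bounds to $O(k\ell+k\log k)$. This is optimal up to an absolute constant factor, and it confirms a prediction of Bruhn, Heinlein, and Joos.

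The result follows from a theorem that does not mention lengths: every edge-coloured multigraph has $k$ edge-disjoint non-monochromatic cycles or a set of $O(k\log k)$ edges meeting all non-monochromatic cycles. Its proof is an induction in which the size of a hitting set is replaced by the cost of a cheapest basis of cuts.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP65} showed that a graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. Statements of this form are now named after them. We say that a class $\mathcal H$ of graphs has the \emph{edge-EP property} with \emph{bounding function} $f$ if, whenever a graph has no $k$ edge-disjoint subgraphs in $\mathcal H$, some set of at most $f(k)$ edges meets all its subgraphs in $\mathcal H$. Such a set is a \emph{hitting set}. The \emph{vertex-EP property} is defined in the same way, with vertices in place of edges.

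The two properties behave differently. For every planar graph $J$, the graphs with a $J$-minor have the vertex-EP property~\cite{RS86}, with an $O_J(k\log k)$ bounding function~\cite{CHJR19}. For some planar graphs $J$ they do not have the edge-EP property at all~\cite{BHJ21}.

This paper is about \emph{long} cycles, those of length at least a given integer $\ell$. In the vertex setting, the $O(k^2\ell)$ bound of Birmel\'e, Bondy, and Reed~\cite{BBR07} was lowered to $O(k\ell\log k)$ by Fiorini and Herinckx~\cite{FH14}, and then to the optimal $O(k\ell+k\log k)$ by Mousset, Noever, \v{S}kori\'c, and Weissenberger~\cite{MNSW17}. A version for long cycles that are pairwise far apart was obtained recently~\cite{CDJKMMS26}.

In the edge setting, the first bound is due to Bruhn, Heinlein, and Joos~\cite{BHJ19}, who found a hitting set of size $O(k^2\log k+k\ell)$. They also proved a lower bound of $\Omega(k\ell+k\log k)$ and predicted that it is the true order of magnitude. Using ball packing, Cames van Batenburg, Joret, and Ulmer~\cite{CJU20} then obtained the bounding function $8k(\ell-1)(\lceil\log_2(k\ell)\rceil+1)$. The first of these upper bounds has the right order when $\ell=\Omega(k\log k)$, and the second when $\ell$ is constant. Throughout the range $\log k\le\ell\le k$, however, the better of the two exceeds the lower bound by a factor of order $\log k$. We close the gap for all $k$ and $\ell$.

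\begin{thm}\label{thm:long}
Let $k\ge1$ and $\ell\ge2$ be integers. Every multigraph has $k$ edge-disjoint cycles of length at least $\ell$, or a set of at most
\[
(k-1)\cdot\max\{2\ell,\ 64\log_2(8k)\}
\]
edges meeting all cycles of length at least $\ell$.
\end{thm}

By the lower bound from~\cite{BHJ19}, the optimal bounding function is therefore $\Theta(k\ell+k\log k)$ for $k\geq 2$, as in the vertex case. Moreover, the coefficient $2$ of $\ell$ cannot be replaced by a constant smaller than $1$; see Section~\ref{sec:open}.

We derive Theorem~\ref{thm:long} from the following result, in which the colouring is arbitrary and the number of colours is unrestricted.

\begin{thm}\label{thm:colour}
Let $k\ge1$ be an integer. Every edge-coloured multigraph has $k$ edge-disjoint non-monochromatic cycles, or a set of at most $64(k-1)\log_2(8k)$ edges meeting all non-monochromatic cycles.
\end{thm}

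The closest earlier result of this kind is the $O(k\log k)$ bound of Pontecorvi and Wollan~\cite{PW12} for cycles through prescribed vertices. Its edge version is a special case of Theorem~\ref{thm:colour}: give each edge at a prescribed vertex its own colour, and give all other edges one common colour.

Section~\ref{sec:sketch} outlines the argument and the earlier ideas that it uses. Section~\ref{sec:classic} recalls the case of ordinary cycles. The main work is done in Section~\ref{sec:links}, and Theorems~\ref{thm:long} and~\ref{thm:colour} are deduced in Section~\ref{sec:long}. Two questions are raised in Section~\ref{sec:open}.

From now on, graphs are finite and may have loops and parallel edges, which form cycles of length $1$ and $2$ respectively. Logarithms are in base $2$.

\section{A sketch of the proof}\label{sec:sketch}

As in~\cite{BHJ19}, we begin by greedily removing cycles of intermediate length, in our case between $\ell$ and $2\ell$. This is the only step whose cost depends on $\ell$. The remaining edges can be coloured so that the long cycles are exactly the non-monochromatic ones. The colour classes play a role similar to that of the hubs in~\cite{BHJ19}. We pull the classes apart and reconnect the copies of each vertex by special edges, called links. Since a link stands for a vertex, it may be used by any number of cycles, and it may not be put in the hitting set. The task is now to pack or hit the cycles that contain a link.

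The induction has the same outline as in~\cite{CJU20}: we reduce the graph until balls grow exponentially, and we remove cycles of length $O(\log k)$ one at a time. In~\cite{CJU20}, the radius may have to increase by about $\ell$ before a ball branches, which is where the product $\ell\log(k\ell)$ comes from. To avoid this loss we use a more drastic reduction. With a lemma of Chekuri and Korula~\cite{CK14}, we replace the ordinary edges by a union of trees without vertices of degree $2$, without lowering the edge-connectivity between any two ends of links.

This reduction need not preserve the size of a smallest hitting set. We therefore only consider hitting sets that are unions of cuts, as Even, Naor, Schieber, and Zosin~\cite{ENSZ00} did in their approximation algorithm for the subset feedback edge set problem. Specifically, we track the least total size of a family of cuts whose intersections with the set of links span all sets of links over $\mathbb F_2$. This quantity depends only on the edge-connectivities just mentioned, so the reduction does not decrease it.

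One difficulty remains: an edge may lie in many of these cuts, so deleting even a short cycle could decrease the quantity by a lot. Hence, when we delete an edge, we leave a stub at each of its ends, and we continue to count the stubs in the cuts. They are treated as edges to one extra vertex, a device familiar from connectivity augmentation~\cite{Frank92}. The induction shows that it is enough to pay $2$ for each stub, regardless of the number of cuts in which it is counted.

\section{Classic Erd\H{o}s-P\'osa for edges}\label{sec:classic}

We first treat ordinary cycles, where the quantity to track is the \emph{cycle rank}. For a graph $G$ with $q$ components, this is $r(G):=|E(G)|-|V(G)|+q$, the least number of edges whose deletion leaves a forest. The following lemma and its proof are standard and go back to Erd\H{o}s and P\'osa~\cite{EP62}. Only the quadratic bound will be used later.

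\begin{lemma}\label{lem:rank}
If $k\geq 1$ and $G$ has no $k$ edge-disjoint cycles, then $r(G)\le 8k^2$, and in fact $r(G)\le4(k-1)\log(4k)$.
\end{lemma}
\begin{proof}
We may assume that $r:=r(G)\ge1$. In a component that contains a cycle, delete vertices of degree $1$ and suppress vertices of degree $2$, until a loop appears or the minimum degree is at least $3$. In the second case, the number $n$ of remaining vertices satisfies $r\ge n/2+1$, and breadth-first search yields a cycle of length at most $\max\{1,2\log n\}$. In both cases, the reduced graph has a cycle of length at most $2\log(2r)$.

An edge of the reduced graph represents a set of edges of $G$ that all lie in the same cycles, and deleting such a set lowers the cycle rank by at most $1$. Thus $G$ has a cycle $C$ with $r(G-E(C))\ge r-2\log(2r)$. Repeating this, we reach a forest within $k-1$ steps, so
\[
r\le2(k-1)\log(2r).
\]
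If $r\ge8$, then $\log(2r)\le\sqrt{2r}$, and we get $r\le8k^2$. This also holds if $r<8$. Substituting it into the displayed inequality gives the second bound.
\end{proof}

\section{Edge-Erd\H{o}s-P\'osa for cycles through links}\label{sec:links}

A \emph{linked graph} is a pair $(H,S)$, where $H$ is a loopless graph and $S$ is a set of additional edges on $V(H)$, called \emph{links}, that form a forest. The ends of the links are the \emph{terminals}, and $T$ denotes the set of terminals. An \emph{$S$-cycle} is a cycle of $H+S$ that contains a link. Since $S$ is a forest, every $S$-cycle also contains an edge of $H$. A \emph{packing} is a set of $S$-cycles no two of which share an edge of $H$; they may share links. We write $\nu(H,S)$ for the largest size of a packing.

Let $p\colon V(H)\to\mathbb Z_{\ge0}$, and think of $p(v)$ as the number of \emph{stubs} at $v$. We write $p(X):=\sum_{v\in X}p(v)$ and $|p|:=p(V(H))$. For $X\subseteq V(H)$, let $\delta_H(X)$ be the set of edges of $H$ with exactly one end in $X$, and let $\partial X$ be the set of links with exactly one end in $X$. We view $\partial X$ as a vector in $\mathbb F_2^S$, so that $\partial(X\triangle Y)=\partial X+\partial Y$. The \emph{cost} of $X$ is
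\[
|\delta_H(X)|+p(X).
\]
A family $\mathcal X$ of subsets of $V(H)$ is \emph{spanning} if the vectors $\partial X$ with $X\in\mathcal X$ span $\mathbb F_2^S$. Spanning families exist: as $S$ is a forest, for each link $e$ there is a set $X$ with $\partial X=\{e\}$. We define $W(H,S,p)$ as the least total cost of a spanning family.

We start with some lemmas about $W$. The first one relates it to hitting sets.

\begin{lemma}\label{lem:hitting}
For every linked graph $(H,S)$, some set of at most $W(H,S,0)$ edges of $H$ meets all $S$-cycles.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be a cheapest spanning family for $p=0$, and let $F$ be the union of the sets $\delta_H(X)$ with $X\in\mathcal X$. Then $|F|\le W(H,S,0)$. Let $C$ be a cycle of $H+S$ that avoids $F$. A cycle has an even number of edges in every cut, so $|E(C)\cap\partial X|$ is even for all $X\in\mathcal X$. Hence $E(C)\cap S$ is orthogonal to all of $\mathbb F_2^S$, and is therefore empty.
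\end{proof}

Let $H^p$ be obtained from $H$ by adding a new vertex $s$ and $p(v)$ parallel edges between $s$ and each $v\in V(H)$. Note that $H^p$ contains no links, and that the cost of $X\subseteq V(H)$ is the number of edges of $H^p$ leaving $X$. Put $T^+:=T\cup\{s\}$. For distinct vertices $u,v$ of a graph $J$, let $\lambda_J(u,v)$ be the largest number of edge-disjoint $u$--$v$ paths in $J$.

We use the theorem of Gomory and Hu~\cite{GH61} in the following form. For every graph $J$, connected or not, there is a tree $\Gamma$ with vertex set $V(J)$ such that, for each edge $uv$ of $\Gamma$, exactly $\lambda_J(u,v)$ edges of $J$ run between the two components of $\Gamma-uv$.

\begin{lemma}\label{lem:monotone}
Let $(H,S)$ and $(H',S)$ be linked graphs with the same links and terminals, and with stub functions $p$ and $p'$. Put $J:=H^p$ and $J':=(H')^{p'}$. If $\lambda_{J'}(u,v)\ge\lambda_J(u,v)$ for all distinct $u,v\in T^+$, then $W(H',S,p')\ge W(H,S,p)$.
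\end{lemma}
\begin{proof}
For an integer $j\ge1$, let $U_j$ be the span of the vectors $\partial X$ for which $X\subseteq V(H)$ has cost less than $j$. Every spanning family has at least $|S|-\dim U_j$ members of cost at least $j$. Equality is attained for all $j$ simultaneously by choosing a basis of $U_1$ among its generators, extending it to a basis of $U_2$, and so on. Therefore
\[
W(H,S,p)=\sum_{j\ge1}\bigl(|S|-\dim U_j\bigr).
\]
Define $U'_j$ in the same way for $(H',S,p')$. It suffices to prove that $U_j'\subseteq U_j$.

Let $X'\subseteq V(H')$ have cost less than $j$. Call two vertices $u,v$ of $J$ equivalent if $u=v$ or $\lambda_J(u,v)\ge j$. By Menger's theorem, this is an equivalence relation. If $u\in X'\cap T$ and $v\in T^+\setminus X'$, then $\lambda_J(u,v)\le\lambda_{J'}(u,v)<j$. Hence the union $Y$ of the classes that meet $X'\cap T$ satisfies $Y\cap T^+=X'\cap T$. In particular, $s\notin Y$ and $\partial Y=\partial X'$.

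Let $\Gamma$ be a Gomory--Hu tree of $J$. For an edge $f$ of $\Gamma$, let $X_f$ be the vertex set of the component of $\Gamma-f$ that avoids $s$. Let $A$ be the set of edges of $\Gamma$ with exactly one end in $Y$. A vertex $v$ lies in $Y$ if and only if the $s$--$v$ path of $\Gamma$ has an odd number of edges in $A$. So $Y$ is the symmetric difference of the sets $X_f$ with $f\in A$. The ends of each $f\in A$ are not equivalent, so $X_f$ has cost less than $j$. Thus $\partial X'=\partial Y=\sum_{f\in A}\partial X_f\in U_j$.
\end{proof}

Our reduction rests on the next lemma, which extends a result of Hind and Oellermann~\cite{HO96}. Let $L$ be a graph with a distinguished set $Z$ of vertices. For distinct $u,v\in Z$, the \emph{element-connectivity} $\kappa_L(u,v)$ is the largest number of $u$--$v$ paths that pairwise share no edge and no vertex outside $Z$.

\begin{lemma}[Chekuri and Korula~\cite{CK14}]\label{lem:CK}
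Let $e$ be an edge of $L$ with both ends outside $Z$. Then at least one of the graphs $L'\in\{L-e,\ L/e\}$ satisfies $\kappa_{L'}(u,v)=\kappa_L(u,v)$ for all distinct $u,v\in Z$.
\end{lemma}

A linked graph $(H,S)$ is \emph{tidy} if $H$ is the union of the edgeless graph on $T$ and some edge-disjoint trees, called \emph{pieces}, with the following properties. Each piece has at least two leaves, and all its leaves are terminals. Each of its other vertices is a non-terminal, has degree at least $3$, and lies in no other piece. In particular, a piece with two leaves is a single edge.

The construction in the next proof is a form of the hypergraph splitting-off of B\'erczi, Chandrasekaran, Kir\'aly, and Kulkarni~\cite{BCKK23}, which was derived from Lemma~\ref{lem:CK} by Chandrasekaran, Chekuri, and Kulkarni~\cite{CCK25}. We give the details because we need to keep track of the trees and of the stubs.

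\begin{lemma}\label{lem:tidy}
For every linked graph $(H,S)$ and stub function $p$, there are a tidy linked graph $(H',S)$ and a stub function $p'$ such that
\[
\nu(H',S)\le\nu(H,S),\qquad |p'|\le|p|,\qquad W(H',S,p')\ge W(H,S,p).
\]
\end{lemma}
\begin{proof}
Put $J:=H^p$. Define a graph $L$ on the vertex set $T^+\cup E(J)$, with distinguished set $T^+$. Each vertex of $T^+$ is adjacent in $L$ to the edges of $J$ incident with it, and two edges of $J$ are adjacent in $L$ if they have a common end outside $T^+$. A path of $J$ between distinct $u,v\in T^+$ gives a $u$--$v$ path of $L$ whose vertices outside $T^+$ are the edges of the original path. Every edge of $L$ has an end outside $T^+$, so $\kappa_L(u,v)\ge\lambda_J(u,v)$.

Apply Lemma~\ref{lem:CK} until no two vertices outside $T^+$ are adjacent, discarding duplicate edges as they arise. The resulting graph $L^*$ is bipartite, with $T^+$ as one side, and it has the same element-connectivities as $L$. Each vertex $z\notin T^+$ of $L^*$ arises by contracting a set $E_z\subseteq E(J)$ that is connected in $L-T^+$, and these sets are pairwise disjoint. Every neighbour of $z$ is an end of some edge in $E_z$. Let $N_z$ be the set of neighbours of $z$ other than $s$.

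Suppose that $|N_z|\ge2$. We find a tree $Q_z\subseteq H$, with edges in $E_z$, whose set of leaves is $N_z$ and which contains no other terminal. If some edge in $E_z$ has both ends in $T^+$, then it is isolated in $L-T^+$. It is then the only edge in $E_z$, and we take it as $Q_z$. Otherwise, every edge in $E_z$ has an end outside $T^+$. These ends, with the edges of $E_z$ between them, form a connected graph, since $E_z$ is connected in $L-T^+$. Take a spanning tree of this graph, attach each vertex of $N_z$ by one edge of $E_z$, and repeatedly delete leaves that are not in $N_z$. This gives $Q_z$.

To build $H'$, start from the edgeless graph on $T$. For each $z$ with $|N_z|\ge2$, add a copy of $Q_z$ with the same leaves and with new inner vertices, and suppress its inner vertices of degree $2$. Then $(H',S)$ is tidy. To define $p'$, place one stub at some vertex of $N_z$ for each $z$ that is adjacent to $s$ and has $N_z\ne\emptyset$. For each such $z$, the set $E_z$ contains one of the $|p|$ edges of $J$ at $s$. Hence $|p'|\le|p|$.

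The edges of $H'$ represent pairwise edge-disjoint paths of $H$. An $S$-cycle of $H'+S$ thus gives a closed trail of $H+S$ through a link, and this trail contains an $S$-cycle. In this way a packing in $(H',S)$ yields a packing of the same size in $(H,S)$, so $\nu(H',S)\le\nu(H,S)$.

Finally, let $J':=(H')^{p'}$. Any two neighbours in $L^*$ of a vertex $z\notin T^+$ are joined in $J'$ by a path that uses only the piece and the stub introduced for $z$. Hence paths of $L^*$ between $u,v\in T^+$ that share no vertex outside $T^+$ give edge-disjoint $u$--$v$ walks in $J'$. It follows that $\lambda_{J'}(u,v)\ge\kappa_{L^*}(u,v)\ge\lambda_J(u,v)$, and Lemma~\ref{lem:monotone} gives $W(H',S,p')\ge W(H,S,p)$.
\end{proof}

For $k\ge1$, put $g(k):=64\log(8k)$. We can now prove the main result of this section.

\begin{thm}\label{thm:links}
Let $k\ge1$ be an integer and let $(H,S)$ be a linked graph with $\nu(H,S)<k$. Then every stub function $p$ satisfies
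\begin{equation}\label{eq:main}
W(H,S,p)\le2|p|+(k-1)g(k).
\end{equation}
In particular, some set of at most $(k-1)g(k)$ edges of $H$ meets all $S$-cycles.
\end{thm}
\begin{proof}
The last statement follows from~\eqref{eq:main} with $p=0$ and Lemma~\ref{lem:hitting}. Suppose that~\eqref{eq:main} fails, and choose a counterexample $(H,S,p,k)$ with $k+|S|$ minimum. By Lemma~\ref{lem:tidy}, we may take $(H,S)$ to be tidy. Put $m:=|S|$. We have $m\ge1$, since otherwise the empty family is spanning.

In this proof, the \emph{weight} of a path or cycle of $H+S$ is the number of its edges that belong to $H$. A \emph{port} is a pair $(v,e)$, where $e$ is a link and $v$ is an end of $e$, and we regard this port as lying at $v$. Thus there are $2m$ ports, and every terminal carries at least one.

The contradiction will come from four properties of our counterexample.

\begin{claim}\label{clm:heavy}
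Every $S$-cycle has weight greater than $g(k)/4$.
\end{claim}

\begin{claim}\label{clm:ports}
Every component of $H$ contains at least three ports.
\end{claim}

\begin{claim}\label{clm:few}
We have $m\le24k^2$.
\end{claim}

\begin{claim}\label{clm:light}
Some $S$-cycle has weight at most $8\log m+7$.
\end{claim}

Indeed, Claims~\ref{clm:few} and~\ref{clm:light} give an $S$-cycle of weight at most
\[
8\log(32k^2)+7=16\log k+47<16\log(8k)=g(k)/4,
\]
which Claim~\ref{clm:heavy} forbids. We prove the claims in order.

\begin{proof}[Proof of Claim~\ref{clm:heavy}]
Suppose that an $S$-cycle $C$ has weight at most $g(k)/4$. Then $\nu(H,S)\ge1$, so $k\ge2$. Let $H'$ be obtained from $H$ by deleting the edges in $E(C)\cap E(H)$, and let $p'$ be obtained from $p$ by adding one stub at each end of each deleted edge. No set of vertices becomes cheaper, so $W(H,S,p)\le W(H',S,p')$. Also $|p'|\le|p|+g(k)/2$. Since $C$ can be added to any packing in $(H',S)$, we have $\nu(H',S)<k-1$. By minimality,
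\[
W(H,S,p)\le2|p'|+(k-2)g(k-1)\le2|p|+(k-1)g(k),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:ports}]
Let $K$ be the vertex set of a component of $H$ with at most two ports. By tidiness, $K$ contains a terminal, and hence a port. If $\partial K=\emptyset$, then the only terminals in $K$ are the two ends of one link. Every piece in $K$ is then an edge parallel to this link, and there is at least one such piece. This gives an $S$-cycle of weight $1$, contrary to Claim~\ref{clm:heavy}. So there is a link $e\in\partial K$.

Let $p_0$ be obtained from $p$ by removing all stubs in $K$. We first show that
\begin{equation}\label{eq:stubs}
W(H,S,p)\le W(H,S,p_0)+2p(K).
\end{equation}
Take a cheapest spanning family for $p_0$, and replace each member $X$ by $X\cap K$ and $X\setminus K$. The family is still spanning, and its cost does not increase, because no edge of $H$ leaves $K$. Now pass to a subfamily for which the vectors $\partial X$ form a basis. If $X\subseteq K$, then $\partial X$ is supported on the links with an end in $K$, of which there are at most two. So at most two members of the subfamily are subsets of $K$, and the others are disjoint from $K$. Putting back the stubs in $K$ thus raises the total cost by at most $2p(K)$. This proves~\eqref{eq:stubs}.

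Next, contract $e$. That is, let $H'$ be obtained from $H$ by identifying the ends of $e$, let $S':=S\setminus\{e\}$, and let $p'$ be obtained from $p_0$ by giving the new vertex the stubs of both ends. The links in $S'$ still form a forest, and $H'$ is loopless because the ends of $e$ lie in different components of $H$. Every $S'$-cycle of $H'+S'$ becomes an $S$-cycle of $H+S$ after inserting $e$ if necessary, so $\nu(H',S')<k$.

Take a cheapest spanning family for $(H',S',p')$, and replace its members by their preimages in $V(H)$. With respect to $p_0$, the preimages have the same costs. Their vectors $\partial X$ span the space of all subsets of $S\setminus\{e\}$. Since $e\in\partial K$, adding $K$ gives a spanning family for $(H,S)$, and $K$ has cost $0$ with respect to $p_0$. Thus $W(H,S,p_0)\le W(H',S',p')$. By~\eqref{eq:stubs} and minimality,
\[
W(H,S,p)\le2|p'|+(k-1)g(k)+2p(K)=2|p|+(k-1)g(k),
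\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:few}]
By Claim~\ref{clm:ports}, the number $q$ of components of $H$ is at most $2m/3$. Let $H_0$ consist of a spanning tree of each component. Then $H_0+S$ has cycle rank at least $m-q\ge m/3$. All its cycles are $S$-cycles, so it has no $k$ edge-disjoint cycles. Lemma~\ref{lem:rank} gives $m/3\le8k^2$.
\end{proof}

For Claim~\ref{clm:light} we need to know that $H$ branches quickly around each port. Let $d$ denote distance in $H$. The distance between two ports is the distance between the vertices at which they lie.

\begin{claim}\label{clm:kraft}
For every port $x$, we have $\sum_y2^{-d(x,y)/2}\ge1$, where $y$ ranges over the ports other than $x$ in the same component of $H$.
\end{claim}
\begin{proof}
We start with the usual argument behind Kraft's inequality. Call a piece \emph{large} if it has at least three leaves. Root a large piece $Q$ at a leaf $v$, and send one unit of mass from $v$ towards the other leaves, dividing it equally among the children at each vertex. Every inner vertex has at least two children, so a leaf $w$ at depth $t$ receives at most $2^{-(t-1)}$. As $Q$ is large, $t\ge2$, and so $t-1\ge t/2\ge d(v,w)/2$. Summing over the leaves $w\ne v$ of $Q$, we get
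\begin{equation}\label{eq:kraft}
\sum_w2^{-d(v,w)/2}\ge1.
\end{equation}

Let $x$ lie at the terminal $u$, and recall that every leaf of a piece carries a port. If $u$ belongs to a large piece, then we are done by~\eqref{eq:kraft}. Assume that it does not, so that all neighbours of $u$ in $H$ are terminals. Suppose that one of these neighbours, $v$, belongs to a large piece $Q$. Then $u\notin V(Q)$. A port at $v$ contributes $2^{-1/2}$ to the sum, and by~\eqref{eq:kraft} the ports at the other leaves of $Q$ together contribute at least $2^{-1/2}$. This is enough.

In the remaining case, all vertices within distance $2$ of $u$ are terminals. Either these vertices make up the whole component, or there are at least three of them. Either way they carry at least three ports, using Claim~\ref{clm:ports} in the first case. Two of these ports differ from $x$, and each of the two contributes at least $1/2$.
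\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:light}]
Put $R:=\lfloor4\log m\rfloor+3$, so that $2^{R/2}>2m^2$ and $2R+1\le8\log m+7$. Suppose that no $S$-cycle has weight at most $2R+1$. Fix a terminal $v_0$, and let $\rho(v)$ be the least weight of a $v_0$--$v$ path in $H+S$. Both ends of a link $e$ have the same value of $\rho$, which we denote by $\rho(e)$. Let $B$ be the subgraph of $H+S$ induced by the ball $\{v:\rho(v)\le R\}$.

Take a shortest-path tree of $B$ rooted at $v_0$, with respect to weight. Its fundamental cycles in $B$ have weight at most $2R+1$, so they contain no link. They generate the cycle space of $B$, so no cycle of $B$ contains a link. Consequently, contracting the components of $B-S$ turns $B$ into a tree whose edges are the links of $B$. Root this tree at the component containing $v_0$. For a link $e$ of $B$, let $n(e)$ be the number of links below $e$ in the tree, counting $e$ itself. We prove, by induction from the leaves towards the root, that
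\begin{equation}\label{eq:growth}
2^{(R-\rho(e))/2}\le2m\cdot n(e).
\end{equation}

Let $D$ be the component of $B-S$ just below $e$, and let $x$ be the port of $e$ in $D$. Consider the ports $y\ne x$ in the same component of $H$ as $x$, and call such a port \emph{near} if $\rho(e)+d(x,y)\le R$. If $y$ is near, then a shortest path of $H$ from $x$ to $y$ stays in $B$, so $y$ lies in $D$. Moreover, the link $e_y$ of $y$ satisfies $\rho(e_y)\le\rho(e)+d(x,y)\le R$, so it belongs to $B$. No link has both ends in $D$. Hence the links $e_y$ of the near ports are distinct from each other and from $e$, and they join $D$ to children of $D$. It follows that $1+\sum_{y\text{ near}}n(e_y)\le n(e)$.

By Claim~\ref{clm:kraft},
\[
2^{(R-\rho(e))/2}\le\sum_y2^{(R-\rho(e)-d(x,y))/2}.
\]
A port that is not near contributes less than $1$ to this sum, and there are fewer than $2m$ such ports. A near port $y$ contributes at most $2^{(R-\rho(e_y))/2}$, which is at most $2m\cdot n(e_y)$ by induction. So the sum is at most $2m\bigl(1+\sum_{y\text{ near}}n(e_y)\bigr)\le2m\cdot n(e)$. This proves~\eqref{eq:growth}. The argument includes the case where $D$ is a leaf, in which there is no near port.

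Finally, let $e$ be a link at $v_0$. Then $\rho(e)=0$ and $n(e)\le m$, so~\eqref{eq:growth} gives $2^{R/2}\le2m^2$, contrary to the choice of $R$.
\end{proof}

This completes the proof of Theorem~\ref{thm:links}.
\end{proof}

\section{Edge-Erd\H{o}s-P\'osa for long cycles}\label{sec:long}

We now deduce the two theorems of the introduction. Loops play no role in either of them, so all graphs in this section are assumed to be loopless. We first pass from links to colours.

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Let $G$ be an edge-coloured graph without $k$ edge-disjoint non-monochromatic cycles. For each colour $i$, let $G_i$ be the subgraph formed by the edges of colour $i$ and their ends. Let $H$ be the disjoint union of the graphs $G_i$, together with a new isolated vertex $v^*$ for each $v\in V(G)$. Write $v_i$ for the copy of $v$ in $G_i$, when there is one, and let $S$ consist of all the edges $v^*v_i$. Then $S$ is a disjoint union of stars, so $(H,S)$ is a linked graph. Contracting all links of $H+S$ gives $G$, and we identify $E(H)$ with $E(G)$.

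Let $C$ be an $S$-cycle. The set $E(C)\cap E(H)$ is non-empty and forms a closed trail in $G$, so it contains the edge set of a cycle $C'$ of $G$. If $C'$ were monochromatic, its edges would also form a cycle of $H$. That cycle would be properly contained in the cycle $C$, which is impossible. So $C'$ is non-monochromatic. Applying this to each cycle of a packing shows that $\nu(H,S)<k$.

By Theorem~\ref{thm:links}, some set $F\subseteq E(H)$ of size at most $(k-1)g(k)$ meets all $S$-cycles. A non-monochromatic cycle of $G$ becomes an $S$-cycle when we insert the path $v_iv^*v_j$ at each vertex $v$ where its colour changes from $i$ to $j$. Hence $F$ meets all non-monochromatic cycles of $G$.
\end{proof}

The last lemma takes us from colours to lengths. Fix $\ell\ge2$, and call a cycle \emph{short} if its length is less than $\ell$. The shortcut argument in the second half of the proof is the one used in~\cite[Lemma~6]{CJU20}.

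\begin{lemma}\label{lem:gap}
If $G$ has no cycle with length in the interval $[\ell,2\ell]$, then its edges can be coloured so that a cycle is monochromatic if and only if it is short.
\end{lemma}
\begin{proof}
For edges $e$ and $f$, write $e\sim f$ if $e=f$ or some short cycle contains both. Suppose that two short cycles share an edge. Their union is connected, has no cut-vertex, and has fewer than $2\ell$ edges. Any two of its edges therefore lie on a common cycle of length less than $2\ell$, and this cycle is short by assumption. Thus $\sim$ is an equivalence relation. Give each class its own colour. Then all short cycles are monochromatic.

Suppose that some long cycle is monochromatic, and let $C$ be a shortest such cycle. Its length exceeds $2\ell$, so it has vertices $u,v$ with $d_C(u,v)=\ell$, where $d_C$ is distance along $C$. An edge of $C$ at $u$ and an edge of $C$ at $v$ lie on a common short cycle. Hence there is a $u$--$v$ path $P$ of length less than $\ell$ in the colour of $C$.

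Cut $P$ at its vertices on $C$. By the triangle inequality for $d_C$, one of the resulting subpaths $P'$, with ends $a$ and $b$, has length less than $d_C(a,b)$. It has no inner vertex on $C$, and it is not an edge of $C$. The two cycles of $C\cup P'$ that contain $P'$ are monochromatic and shorter than $C$, so both are short. Together they cover $C$, so $C$ has length less than $2\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $G$ have no $k$ edge-disjoint long cycles. Choose a maximal set of edge-disjoint cycles with lengths in $[\ell,2\ell]$. Let $t\le k-1$ be their number, and let $F_1$ be the set of their edges. Colour $G-F_1$ as in Lemma~\ref{lem:gap}. Its non-monochromatic cycles are exactly its long cycles, and it has no $k-t$ of them that are edge-disjoint. By Theorem~\ref{thm:colour}, some set $F_2$ of at most $(k-t-1)g(k-t)$ edges meets them all. Then $F_1\cup F_2$ meets every long cycle of $G$, and
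\[
|F_1\cup F_2|\le2\ell t+(k-1-t)g(k)\le(k-1)\max\{2\ell,\ g(k)\}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

With the order of magnitude settled, one can ask for the right coefficient of $k\ell$. Complete graphs give a lower bound. Let $\ell\ge3$, $n:=\ell^2$ and $k:=\ell(n-1)/2+1$. Then $K_n$ has exactly $(k-1)\ell$ edges, so it has no $k$ edge-disjoint long cycles. By a theorem of Erd\H{o}s and Gallai~\cite{EG59}, a simple $n$-vertex graph without long cycles has at most $(\ell-1)(n-1)/2\le k-1$ edges. So every hitting set in $K_n$ has at least $(k-1)(\ell-1)$ edges. Here $\log k=O(\log\ell)$, and so the bound of Theorem~\ref{thm:long} is within a factor $2+o(1)$ of the truth for these parameters, as $\ell\to\infty$. In particular, the answer to the following question lies between $1$ and $2$.

\begin{question}
What is the infimum of the constants $c$ such that cycles of length at least $\ell$ have the edge-EP property with bounding function $ck\ell+O(k\log k)$, where the hidden constant does not depend on $\ell$?
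\end{question}

Theorem~\ref{thm:colour} gives the optimal order both for long cycles and for cycles through prescribed vertices, and it is tempting to combine the two conditions. Bruhn, Joos, and Schaudt~\cite{BJS18} did so in the vertex setting, with an $O(k\ell\log k)$ bounding function. Our argument does not apply directly, because Lemma~\ref{lem:gap} does not describe these cycles by a colouring.

\begin{question}
Do the cycles of length at least $\ell$ that meet a prescribed set of vertices have the edge-EP property with an $O(k\ell+k\log k)$ bounding function?
\end{question}

\end{document}
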